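\documentclass{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs,bm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\bm{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ain}{a^{\mathrm{in}}}
\newcommand{\aout}{a^{\mathrm{out}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\epsilon}{\varepsilon}

\title{Random Assignment under Constraints:\\ A Complete Classification by Agent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lotteries that assign indivisible goods to agents with ordinal preferences and hereditary feasibility constraints. Kawase, Sumita, and Yokoi conjectured that two agents with identical constraints always admit an sd-efficient and sd-envy-free lottery. We prove this conjecture, and extend it to any number of agents with at most two distinct preferences. More generally, for every prescription of which agents share a preference and which share a constraint, we determine whether existence is guaranteed. We do so for hereditary constraints, for matroids, and for an intermediate class. We then show that finding the lottery promised by the conjecture is PPAD-complete when the maximal feasible sets are listed explicitly, and that deciding existence is NP-complete for three agents with identical partition matroids.
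\end{abstract}

\section{Introduction}
When courses or work shifts are handed out, the participants can often report only a ranking of the items, and a lottery is needed to treat them fairly. Lotteries are then compared by stochastic dominance (SD), which leads to the notions of \emph{sd-efficiency} and \emph{sd-envy-freeness}. The probabilistic serial mechanism attains both when each agent takes one item~\cite{BM}, and also when each takes several~\cite{Kojima}.

Timetables and budgets, however, limit the bundles that an agent can use. Kawase, Sumita, and Yokoi~\cite{KSY} asked when the two properties remain compatible under such constraints. They distinguished sixteen cases, according to whether there are two or many agents, whether the constraints are matroids, and whether constraints and preferences are identical. They settled fifteen. For the last one, two agents with identical hereditary constraints and different preferences, they conjectured existence on the basis of computer experiments.

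This study proves the conjecture and locates the boundary of existence for every number of agents. The boundary depends on the number of different \emph{types} of agents, where a type consists of a preference and a constraint. It does not depend on how many agents have each type.

\subsection{Our contributions}
We show that an sd-efficient and sd-envy-free lottery assignment exists if there are at most two types and each constraint is the intersection of a common hereditary family with an individual matroid (Theorem~\ref{thm:exist}). This covers the conjecture, as well as the existence results of~\cite{KSY} for two agents with matroids and for identical agents. For matroids and two types, the lottery can be found in polynomial time (Proposition~\ref{prop:poly}).

We complement this with counterexamples that work for all group sizes (Propositions~\ref{prop:twocon}--\ref{prop:threepref}). One of them uses only two partition matroids and two preferences that differ by a single adjacent swap. The outcome is the classification in Table~\ref{tab} (Theorem~\ref{thm:class}).

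\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Constraints & Existence is guaranteed if and only if there are\\
\midrule
hereditary & one constraint and at most two preferences\\
common hereditary $\cap$ individual matroid & at most two types\\
matroid & at most two types, or one preference\\
\bottomrule
\end{tabular}
\caption{The classification. Sufficiency of one preference in the last row is due to~\cite{KSY}.}\label{tab}
\end{table}

We also determine the computational complexity on both sides of the boundary for identical constraints.
\begin{itemize}
\item For two agents, finding the lottery is PPAD-complete when the maximal feasible sets are listed (Theorem~\ref{thm:ppad}). Utilitarian welfare is easy to maximize for such inputs, so this differs from the NP-hardness in~\cite[Theorem~7]{KSY}, which comes from a knapsack constraint.
\item For three agents with a partition matroid, deciding whether the lottery exists is NP-complete (Theorem~\ref{thm:np}).
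\end{itemize}

\subsection{Related work}
Our model is that of~\cite{KSY}, whose Theorems~4 and~5 are the cases $n=2$ and $n=3$ of our Propositions~\ref{prop:twocon} and~\ref{prop:threepref}, respectively. The vigilant eating rule of Aziz and Brandl~\cite{AB} is sd-efficient under very general constraints, but it need not be sd-envy-free.

For cardinal utilities, Cole and Tao~\cite{CT} obtained efficient and envy-free lotteries by a fixed-point argument on welfare weights; see~\cite{Vak,EEV,BBR} for recent developments. Their argument uses Varian's observation~\cite{Varian} that efficiency excludes envy cycles. Our existence proof borrows both ideas. These results concern one given valuation of lotteries per agent, whereas sd-envy-freeness requires a single lottery that is envy-free for all consistent utilities. We therefore put a weight on every upper contour set.

Caragiannis, Hansen, and Rathi~\cite{CHR} showed that the cardinal problem with explicitly listed partitions is in PPAD, and is solvable in polynomial time for a constant number of agents. Tr\"obst and Vazirani~\cite{TV} proved PPAD-hardness for matching markets with many agents. In our ordinal setting, hardness already occurs with two agents.

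\section{Model}
An instance consists of agents $N=[n]=\{1,\dots,n\}$ with $n\ge2$, a set $E$ of $m$ items, and, for each $i\in N$, a strict order $\succ_i$ on $E$ and a nonempty family $\cF_i\subseteq2^E$. Each $\cF_i$ is \emph{hereditary}, that is, closed under taking subsets. Let $r_i(X)=\max\{|Y|:Y\subseteq X,\ Y\in\cF_i\}$. We call the constraints \emph{mixed} if $\cF_i=\cH\cap\cM_i$ for all $i$, where $\cH$ is one hereditary family and each $\cM_i$ is the family of independent sets of a matroid. Identical constraints and matroid constraints are both mixed.

An \emph{assignment} $\bA=(A_1,\dots,A_n)$ consists of disjoint sets $A_i\in\cF_i$. A \emph{lottery assignment}, or lottery, is a distribution $p$ over assignments. It induces the \emph{fractional assignment} $\pi^p_{ie}=\Pr_{\bA\sim p}[e\in A_i]$. Let $P$ be the polytope of all fractional assignments obtained in this way. We write $x(U)=\sum_{e\in U}x_e$, and $\chi$ denotes characteristic vectors. For a function $f$ of assignments, $f(p)$ is its expectation under $p$.

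\subsection{Desirable properties}
Let $\cU_i$ consist of the $m$ upper contour sets $\{e':e'\succeq_i e\}$, $e\in E$. A lottery $p$ is \emph{sd-efficient} if no $\pi\in P$ satisfies $\pi_i(U)\ge\pi^p_i(U)$ for all $i\in N$ and $U\in\cU_i$, with some inequality strict. It is \emph{sd-envy-free} if
\[
\Ex_{\bA\sim p}\,|A_i\cap U|\ \ge\ \Ex_{\bA\sim p}\,r_i(A_j\cap U)\qquad(\forall i,j\in N,\ \forall U\in\cU_i).
\]
These are Definitions~1 and~2 of~\cite{KSY}. When $\cF_i=\cF_j$, the last inequality reads $\pi^p_i(U)\ge\pi^p_j(U)$. We call a lottery with both properties a \emph{solution}.

The weighted-sum theorem of multiobjective linear programming~\cite{Isermann} gives the following characterization, which is also noted in~\cite{KSY}.

\begin{lemma}\label{lem:weights}
A lottery is sd-efficient if and only if there are weights $\lambda_{iU}>0$ such that every assignment in its support maximizes the welfare $\sum_{i\in N}\sum_{U\in\cU_i}\lambda_{iU}|A_i\cap U|$ over all assignments.
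\end{lemma}

Through $u_i(e)=\sum_{U\ni e}\lambda_{iU}$, positive weights correspond exactly to positive item utilities that decrease strictly along $\succ_i$. In particular, no assignment in the support of an sd-efficient lottery can be extended by an unassigned item.

\section{Related Properties of Matroids}
We need three known facts.
\begin{itemize}
\item[(M1)] Suppose that $\cF_i|X=\{Y\in\cF_i:Y\subseteq X\}$ is a matroid. Scan $X$ in the order $\succ_i$ and keep each item that preserves feasibility. The resulting \emph{greedy subset} $Y$ satisfies $|Y\cap U|=r_i(X\cap U)$ for all $U\in\cU_i$, since $Y\cap U$ is a maximal feasible subset of $X\cap U$.
\item[(M2)] If all constraints are matroids, then $\pi\in P$ if and only if $\pi_i\in\conv(\cF_i)$ for all $i$ and $\sum_i\pi_{ie}\le1$ for all $e$. Given membership oracles, one can separate over $P$, and turn a point of $P$ into a lottery, in polynomial time; see~\cite{Schrijver} and~\cite[Section~3]{KSY}.
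\item[(M3)] If $\cF_i$ is a matroid, then the polymatroid $\{x\in\conv(\cF_i):x\le\frac1n\bm1\}$ has a point that maximizes $x(U)$ for all $U\in\cU_i$ simultaneously~\cite[Lemma~1]{KSY}. The greedy algorithm finds it in polynomial time.
\end{itemize}

\section{Existence Results}\label{sec:exist}
In this section, $N$ is divided into nonempty groups $N_1,N_2$ of sizes $n_1,n_2$, and the agents of a group have the same preference and constraint. We index $\cF_t$, $\cU_t$, and $r_t$ by the group $t\in\{1,2\}$.

\subsection{Two types with hereditary constraints}
We call the two constraints \emph{compatible} if $\cF_1|X$ is a matroid for every $X\in\cF_2$, and $\cF_2|X$ is a matroid for every $X\in\cF_1$. Mixed constraints are compatible, because $\cF_t|X=\cM_t|X$ for $X\in\cH$.

A \emph{test} is a pair $c=(t,U)$ with $t\in\{1,2\}$ and $U\in\cU_t$. For each of the $2m$ tests, define
\[
w_c(\bA)=\sum_{i\in N_t}|A_i\cap U|,\qquad
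g_c(\bA)=\frac1{n_1n_2}\sum_{i\in N_t}\sum_{j\notin N_t}\bigl(|A_i\cap U|-r_t(A_j\cap U)\bigr).
\]
Note that $|g_c(\bA)|\le m$.

\begin{lemma}\label{lem:swap}
Let the constraints be compatible. If $\bA$ maximizes $\sum_c\lambda_cw_c$, then $\sum_c\lambda_cg_c(\bA)\ge0$.
\end{lemma}
\begin{proof}
Take $i\in N_1$ and $j\in N_2$. Replace the bundle of $i$ by her greedy subset of $A_j$, and the bundle of $j$ by her greedy subset of $A_i$. The result is an assignment. By (M1) and the optimality of $\bA$,
\[
\sum_{U\in\cU_1}\lambda_{(1,U)}\bigl(|A_i\cap U|-r_1(A_j\cap U)\bigr)+\sum_{U\in\cU_2}\lambda_{(2,U)}\bigl(|A_j\cap U|-r_2(A_i\cap U)\bigr)\ge0 .
\]
Averaging over $i$ and $j$ proves the claim.
\end{proof}

The lemma controls only one weighted sum of the $g_c$. To control all of them, we let an adversary choose the weights. For $\epsilon>0$, consider the finite two-player game $\mathcal G_\epsilon$ in which a \emph{planner} chooses an assignment $\bA$ and an \emph{auditor} chooses a test $c$. The planner receives $w_c(\bA)+\epsilon\sum_{c'}w_{c'}(\bA)$, and the auditor receives $-g_c(\bA)$.

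\begin{lemma}\label{lem:game}
Let the constraints be compatible, and let $(p,\lambda)$ be a mixed Nash equilibrium of $\mathcal G_\epsilon$. Then every assignment in the support of $p$ maximizes $\sum_c(\lambda_c+\epsilon)w_c$, and $g_c(p)\ge-2m^2\epsilon$ for all $c$.
\end{lemma}
\begin{proof}
The first claim is the planner's best-response condition. By Lemma~\ref{lem:swap}, it implies $\sum_c(\lambda_c+\epsilon)g_c(p)\ge0$. The auditor's best-response condition then gives
\[
\min_c g_c(p)=\sum_c\lambda_cg_c(p)\ge-\epsilon\sum_cg_c(p)\ge-2m^2\epsilon.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:exist}
An sd-efficient and sd-envy-free lottery assignment exists for any two groups of agents with compatible constraints. In particular, it exists whenever the agents have identical hereditary constraints and at most two distinct preferences.
\end{theorem}
\begin{proof}
By Nash's theorem~\cite{Nash}, each $\mathcal G_\epsilon$ has an equilibrium $(p^\epsilon,\lambda^\epsilon)$. There are finitely many assignments, so there is a sequence $\epsilon\to0$ along which $p^\epsilon$ has a fixed support $S$ and converges to a lottery $p$. Lemma~\ref{lem:game} yields $g_c(p)\ge0$ for all $c$.

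Fix one $\epsilon$ in the sequence. The support of $p$ lies in $S$, so $p$ maximizes $\sum_c(\lambda_c^\epsilon+\epsilon)w_c$, a welfare function with strictly positive weights.

Now draw an assignment from $p$ and permute the bundles within each group, uniformly and independently. The resulting lottery $q$ has $w_c(q)=w_c(p)$ for all $c$, so it is sd-efficient by Lemma~\ref{lem:weights}. Agents in the same group have the same constraint and the same marginals, so they do not envy each other. For $i\in N_t$, $j\notin N_t$, and $U\in\cU_t$, the expectation of $|A_i\cap U|-r_t(A_j\cap U)$ under $q$ is $g_{(t,U)}(p)\ge0$. Hence $q$ is sd-envy-free.
\end{proof}

\subsection{Two types with matroid constraints}
For matroids, the game can be avoided by adapting the linear program in~\cite[Theorem~1]{KSY}.

\begin{proposition}\label{prop:poly}
For two groups with matroid constraints, a solution can be computed in polynomial time.
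\end{proposition}
\begin{proof}
Let $x_t$ be the point given by (M3) for group $t$. Maximize $\sum_t\sum_{i\in N_t}\sum_{U\in\cU_t}\pi_i(U)$ over those $\pi\in P$ whose rows agree within each group and satisfy $\pi_i(U)\ge x_t(U)$ for $i\in N_t$ and $U\in\cU_t$. By (M2), the rows $x_t$ form a feasible point, and an optimal $\pi$ and a lottery inducing it can be found in polynomial time. This lottery is sd-efficient, since averaging an improvement within the groups would give a better feasible point.

There is no envy within a group. For $i\in N_t$ and $j\notin N_t$, let $y$ be the expected characteristic vector of $i$'s greedy subset of $A_j$. Then $y\in\conv(\cF_t)$ and $y\le\pi_j$. Thus $x=(n_t\pi_i+(n-n_t)y)/n$ lies in $\conv(\cF_t)$ and is at most $\frac1n\bm1$. For $U\in\cU_t$, we get $x(U)\le x_t(U)\le\pi_i(U)$, and so $y(U)\le\pi_i(U)$. By (M1), this is sd-envy-freeness.
\end{proof}

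\section{Impossibility Results}
In each proposition of this section, the groups are nonempty and their sizes are arbitrary. When we rank sets of items, all agents order the items inside each set in the same way.

\subsection{Identical preferences}
\begin{proposition}\label{prop:twocon}
For every partition $N=N_1\cup N_2$, there is an instance without a solution in which the preferences are identical and each group shares a hereditary constraint.
\end{proposition}
\begin{proof}
Let $E$ consist of layers $E_1\succ\dots\succ E_n$ with $|E_\ell|=nq_\ell$, where $q_\ell=n^{2\ell}$. An agent in $N_1$ may choose one layer $E_\ell$ and take at most $q_\ell$ items from it. Agents in $N_2$ are unconstrained.

A solution always assigns all items. Hence, for every $\ell$, some agent of $N_2$ holds at least $q_\ell$ items of $E_\ell$ in each realization. Fix $i\in N_1$ and let $U=E_1\cup\dots\cup E_\ell$. Then $\sum_{j\in N_2}r_i(A_j\cap U)\ge q_\ell$ always holds. Let $\alpha_\ell$ be the probability that $A_i$ is a nonempty subset of $E_\ell$. By sd-envy-freeness,
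\[
\alpha_\ell q_\ell+q_\ell/n^2\ \ge\ \Ex|A_i\cap U|\ \ge\ q_\ell/(n-1).
\]
Thus $\alpha_\ell>1/n$ for every $\ell\in[n]$, contradicting $\sum_\ell\alpha_\ell\le1$.
\end{proof}

\begin{proposition}\label{prop:threecon}
For every partition $N=N_1\cup N_2\cup N_3$, there is an instance without a solution in which the preferences are identical, the constraints are mixed, and each group shares a constraint.
\end{proposition}
\begin{proof}
Take $E_1\succ E_2$ with $|E_1|=n$ and $|E_2|=2n$. The family $\cH$ allows either at most one item of $E_1$ or at most two items of $E_2$. The three groups intersect $\cH$ with the matroids $2^{E_1}$, $2^{E_2}$, and $2^E$, respectively. In a solution, each agent of $N_1$ always holds one item and each agent of $N_2$ always holds two. An agent of $N_3$ avoids envying $N_1$ at $U=E_1$ only if she always holds an item of $E_1$. She then envies $N_2$ at $U=E$.
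\end{proof}

\subsection{Two preferences and two matroids}
\begin{proposition}\label{prop:L}
Divide $N$ into two preference groups and also into two constraint groups, so that at least three of the four intersections are nonempty. There is a choice of a preference for each preference group and a partition matroid for each constraint group such that no solution exists.
\end{proposition}
\begin{proof}
Let $E=\{a,b\}\cup E_a\cup E_b$ with $|E_a|=|E_b|=n$. The preferences are
\[
a\succ b\succ E_a\succ E_b\qquad\text{and}\qquad b\succ' a\succ' E_a\succ' E_b .
\]
The matroid $\cF$ allows one item of $E_a\cup\{a\}$ and one of $E_b\cup\{b\}$, and $\cF'=2^{\{a,b\}}$. By the hypothesis, we can arrange that three agents, named $1,2,3$, have types $(\succ,\cF)$, $(\succ',\cF)$, and $(\succ,\cF')$.

Suppose that a solution induces $\pi$. By efficiency, $a$ and $b$ are always assigned, and agents $1$ and $2$ always hold an item from each of their two categories. The envy conditions of agent $1$ toward agent $2$ at $\{a\}$ and $\{a,b\}\cup E_a$ give $\pi_{1a}\ge\pi_{2a}$ and $\pi_{1b}\ge\pi_{2b}$. The condition of agent $2$ at $\{a,b\}$ makes both equalities. Since $\{a,b\}$ is feasible for everyone, agents with the same preference also have equal shares of $a$ and of $b$. Hence $\pi_{ia}=\pi_{ib}=1/n$ for all $i$.

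Some $e\in E_a$ is not fully assigned, since at most $n-1$ agents can use $E_a$. Some $e'\in E_b$ has $\pi_{2e'}>0$. Add $\epsilon(\chi_a-\chi_b)$ to $\pi_3$ and $\epsilon(\chi_b-\chi_a+\chi_e-\chi_{e'})$ to $\pi_2$. For small $\epsilon>0$, the result is in $P$ by (M2), and both agents improve in the SD sense. This contradicts sd-efficiency.
\end{proof}

\subsection{Identical matroid constraints}\label{sec:lists}
We introduce a class of instances that will also be used for NP-hardness. Let $\Gamma$ be a set of categories. Category $k$ consists of two sets $E_k^+$ and $E_k^-$ of $n$ items each, and every agent may take at most two items per category. A \emph{list} $(k_1,\dots,k_s)$ stands for the ranking
\[
E^+_{k_1}\succ\dots\succ E^+_{k_s}\succ E^-_{k_s}\succ\dots\succ E^-_{k_1}.
\]
The preference of an agent is a concatenation of lists that partition $\Gamma$. For $d\in\mathbb R^\Gamma$, write $d\ge_i0$ if all prefix sums of $d$ along each list of agent $i$ are nonnegative.

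A lottery is \emph{full} if every agent always receives two items per category. Every assignment extends to a full one, so sd-efficient lotteries are full. A \emph{profile} is a matrix $z\in[0,2]^{N\times\Gamma}$ whose columns sum to $n$. A full lottery has the profile $z_{ik}=\pi_i(E_k^+)$. Conversely, a profile $z$ defines $\pi^z$, which gives agent $i$ a share $z_{ik}/n$ of each item of $E_k^+$ and a share $(2-z_{ik})/n$ of each item of $E_k^-$. By (M2), $\pi^z\in P$.

\begin{lemma}\label{lem:lists}
Let $z$ be a profile.
\begin{itemize}
\item[(a)] If a full lottery with profile $z$ is sd-envy-free, then $z_i-z_j\ge_i0$ for all $i,j$. Conversely, these inequalities imply that $\pi^z$ is sd-envy-free.
\item[(b)] If a full lottery with profile $z$ is sd-efficient, then no profile $z'\ne z$ has $z'_i-z_i\ge_i0$ for all $i$.
\item[(c)] Suppose that each $\gamma_i\in\mathbb R^\Gamma$ is positive and strictly decreasing along every list of $i$. If $z$ maximizes $\sum_i\gamma_i\cdot z_i$ over all profiles, then $\pi^z$ is sd-efficient.
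\end{itemize}
\end{lemma}
\begin{proof}
Consider two rows of full fractional assignments whose totals on the sets $E_k^+$ differ by $d$. Along a list, their cumulative difference is $d_{k_1}+\dots+d_{k_h}$ at the end of $E^+_{k_h}$, and $d_{k_1}+\dots+d_{k_{h-1}}$ at the end of $E^-_{k_h}$. Thus $d\ge_i0$ is necessary for weak dominance under $\succ_i$. It is also sufficient if the difference of the rows does not change sign inside any set $E_k^\pm$. This proves (a).

For (b), suppose that $z'$ exists. In each set $E_k^\pm$, let every agent whose total must decrease release a proportional part of her shares, and distribute the released shares among the agents whose totals must increase. The result is in $P$ by (M2), and it is an improvement by the preceding observation.

For (c), let $k$ be in the $\ell$th list of $i$, and give her utility $C_\ell\pm\gamma_{ik}/2$ for the items of $E_k^\pm$, where $C_1>C_2>\cdots$ are large and far apart. Break ties by small item-dependent terms that are the same for all agents. These utilities are consistent with the preferences. On full lotteries, the welfare is a constant plus $\sum_i\gamma_i\cdot z_i$. Hence Lemma~\ref{lem:weights} applies.
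\end{proof}

\begin{proposition}\label{prop:threepref}
For every partition $N=N_1\cup N_2\cup N_3$, there is an instance without a solution in which all agents have the same partition matroid and each group shares a preference.
\end{proposition}
\begin{proof}
Let $\Gamma=\{1,2,3\}$, with indices modulo $3$, and give group $k$ the lists $(k,k+1)$ and $(k+2)$. Suppose that a solution has profile $z$. For $i\in N_k$, $j\in N_{k+1}$, and $d=z_i-z_j$, Lemma~\ref{lem:lists}(a) gives
\[
d_k\ge0,\quad d_k+d_{k+1}\ge0,\quad d_{k+2}\ge0,\qquad d_{k+1}\le0,\quad d_{k+1}+d_{k+2}\le0,\quad d_k\le0 .
\]
These force $d=0$, so all entries of $z$ equal $1$. For each $k$, add $\chi_k-\chi_{k+1}$ to the row of one agent of $N_k$. The new profile contradicts Lemma~\ref{lem:lists}(b).
\end{proof}

\subsection{The classification}
Let $\cP$ and $\cC$ be partitions of $N$. An instance \emph{conforms} to $(\cP,\cC)$ if the agents in each block of $\cP$ share a preference and the agents in each block of $\cC$ share a constraint. The number of types, denoted by $\tau$, is the number of nonempty intersections of a block of $\cP$ with a block of $\cC$.

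\begin{theorem}\label{thm:class}
Every instance conforming to $(\cP,\cC)$ has an sd-efficient and sd-envy-free lottery assignment
\begin{itemize}
\item[(i)] within the class of hereditary constraints, if and only if $|\cC|=1$ and $|\cP|\le2$;
\item[(ii)] within the class of mixed constraints, if and only if $\tau\le2$;
\item[(iii)] within the class of matroid constraints, if and only if $\tau\le2$ or $|\cP|=1$.
\end{itemize}
\end{theorem}
\begin{proof}
Existence for matroids and identical preferences is~\cite[Theorem~2]{KSY}. The other existence claims follow from Theorem~\ref{thm:exist}; if $\tau=1$, split $N$ into two groups arbitrarily.

For necessity, we may merge blocks. If $|\cP|\ge3$, Proposition~\ref{prop:threepref} gives a counterexample in all three classes. If $|\cP|=2$ and $\tau\ge3$, some block of $\cP$ meets both a block $C\in\cC$ and $N\setminus C$. Then Proposition~\ref{prop:L} applies to $\cP$ and $\{C,N\setminus C\}$. The remaining cases are $|\cC|\ge2$ in (i), and $|\cP|=1$ with $|\cC|\ge3$ in (ii). They follow from Propositions~\ref{prop:twocon} and~\ref{prop:threecon}.
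\end{proof}

\section{Computational Results}
Throughout this section, all agents have the same constraint $\cF$.

\subsection{Finding a solution for two agents}
\begin{theorem}\label{thm:ppad}
For two agents with identical hereditary constraints, given by the list of maximal feasible sets, finding an sd-efficient and sd-envy-free lottery assignment is PPAD-complete.
\end{theorem}

\begin{proof}[Proof of membership]
Let $X_1,\dots,X_q$ be the maximal sets. Define a polytope $Z$ with nonnegative variables $\rho_{k\ell}$ and $z^{k\ell}_{ie}$ by
\[
\textstyle\sum_{k,\ell}\rho_{k\ell}=1,\qquad z^{k\ell}_{1e}+z^{k\ell}_{2e}\le\rho_{k\ell},\qquad z^{k\ell}_{1e}=0\ \ (e\notin X_k),\qquad z^{k\ell}_{2e}=0\ \ (e\notin X_\ell).
\]
The map $\pi=\sum_{k,\ell}z^{k\ell}$ sends $Z$ onto $P$. A point of $Z$ yields a lottery with support size at most $q^2(2m+1)$: draw $(k,\ell)$ from $\rho$, and round all items with one uniform random threshold. The functions $w_c$ and $g_c$ of Section~\ref{sec:exist} are linear on $Z$.

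For every nonempty face $Z'$, the number $v(Z')=\max_{Z'}\min_cg_c$ is the value of a linear program of polynomial size with coefficients in $\{0,\pm1\}$. By Cramer's rule, we can compute $\delta>0$ of polynomial bit length such that $v(Z')\ge-\delta$ implies $v(Z')\ge0$. Put $\epsilon=\delta/(2m^2)$.

The game $\mathcal G_\epsilon$ has the following extensive form of polynomial size. The auditor secretly chooses $c$. The planner chooses $(k,\ell)$ and is shown a uniformly random item $e$. She gives it to agent $1$ (allowed if $e\in X_k$), to agent $2$ (allowed if $e\in X_\ell$), or to nobody. The payoffs are the contributions of $e$ to the payoffs of $\mathcal G_\epsilon$. The planner's realization plans are the points of $Z$, and the expected payoffs are those of $\mathcal G_\epsilon$ divided by $m$.

Finding an exact equilibrium of a two-player extensive game with perfect recall is in PPAD~\cite{KMS,FG}. Given the auditor's equilibrium strategy $\lambda$, let $Z'$ be the face maximizing $\sum_c(\lambda_c+\epsilon)w_c$. Lemma~\ref{lem:game} gives $v(Z')\ge-\delta$, and so $v(Z')\ge0$. Linear programming now finds a point of $Z'$ with all $g_c\ge0$. Its lottery is a solution by Lemma~\ref{lem:weights}.
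\end{proof}

For hardness, we start from the following problem. Given $G\in\{0,\dots,W\}^{K\times K}$ with $K\ge2$ and $W\ge1$ in unary, find a set $J\subseteq[K]$ and a probability vector $y$ that vanishes outside $J$ and satisfies
\begin{equation}\label{eq:nash}
(Gy)_k\ge(Gy)_\ell-1\qquad(\forall k\in J,\ \forall\ell\in[K]).
\end{equation}
This is PPAD-hard by the standard symmetrization of games. Indeed, Chen, Deng, and Teng~\cite{CDT} proved that finding a $1/\nu$-approximate equilibrium of a $\nu\times\nu$ game $(M_1,M_2)$ with payoffs in $[0,1]$ is PPAD-hard. Add $2$ to all payoffs, and put $M=\left(\begin{smallmatrix}0&M_1\\M_2^\top&0\end{smallmatrix}\right)$ and $G=\lfloor7\nu M\rfloor$. Then \eqref{eq:nash} holds for $M$ with error $2/(7\nu)$. Each half of $y$ has mass at least $1/3$, since otherwise the rows of the heavier half would earn less than $1$ and the other rows more than $4/3$. The normalized halves therefore form a $6/(7\nu)$-approximate equilibrium.

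The reduction has three stages. We encode \eqref{eq:nash} by $K$ objective functions on a small set of outcomes, realize these functions by rankings of items, and decode a solution.

\paragraph{Outcomes and objectives.}
Let $B=3K^2W$ and $Q=4KW(B+2)$. For a probability vector $\sigma\in\mathbb R^K$, define $x=x(\sigma)$ by $x_k=K+1-K^2\sigma_k$. Then $\sum_kx_k=K$ and $\|x\|_1\le3K^2$, so $|(Gx)_k|\le B$. Let $R=[K]\times\{0,1\}$, and call $k$ the \emph{color} of $(k,0)$ and $(k,1)$. Set
\[
\psi_{(k,0)}(\sigma)=-Qx_k,\qquad\psi_{(k,1)}(\sigma)=(Gx)_k,\qquad\mu(\sigma)=\max_{r\in R}\psi_r(\sigma)\ \ge-B .
\]
The set of \emph{outcomes} is $\Omega=(R\cup\{0\})\times\{+,-\}$. It splits by sign into $\Omega^+$ and $\Omega^-$. Let $\bar\omega$ be $\omega$ with its sign reversed, and let $o=(0,+)$. For $r$ of color $k$, define
\[
\Phi_\sigma(r,+)=\psi_r(\sigma),\qquad\Phi_\sigma(r,-)=\psi_r(\sigma)+1-4K^2\sigma_k,
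\]
and let $\Phi_\sigma(o)=-B-2$ and $\Phi_\sigma(\bar o)=-B-1$.

\begin{lemma}\label{lem:colors}
The following hold for every probability vector $\sigma$.
\begin{itemize}
\item[(a)] $\Phi_\sigma(\omega)\le\mu(\sigma)-1$ for all $\omega\in\Omega^-$.
\item[(b)] Suppose that $R'\subseteq R$ contains every color and $\psi_r(\sigma)\ge\mu(\sigma)-1/2$ for all $r\in R'$. Then \eqref{eq:nash} is solvable with $J=\{k:(k,1)\in R'\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The claim is immediate for $\bar o$, and for color $k$ if $\sigma_k\ge1/(2K^2)$. Otherwise $x_k>K+1/2$, so some $x_\ell<-1/(2K)$. Then $\mu(\sigma)\ge Q/(2K)\ge B+2$, whereas $\Phi_\sigma(\omega)\le B+1$.

(b) Some $x_k$ is positive, and $R'$ contains that color, so $\mu(\sigma)\le B+1$. Hence $x_k\ge-(B+1)/Q$ for all $k$. If $k\notin J$, then $(k,0)\in R'$, which gives $x_k\le(B+1)/Q$. Obtain $x'$ from $x$ by setting the negative entries and the entries outside $J$ to zero. Then $\|x-x'\|_1\le K(B+1)/Q\le1/(4W)$, so $Gx$ and $Gx'$ differ by at most $1/4$ in each entry. For $k\in J$ and any $\ell$, we have $(Gx)_k\ge(Gx)_\ell-1/2$, and hence $(Gx')_k\ge(Gx')_\ell-1$. As $\|x'\|_1\ge1$, the vector $y=x'/\|x'\|_1$ satisfies \eqref{eq:nash}.
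\end{proof}

For $j\in[K]$, let $f_j=\Phi_{\chi_j}$, an integer-valued function on $\Omega$. Since $\Phi_\sigma$ is affine in $\sigma$, we have $\Phi_\sigma=\sum_j\sigma_jf_j$. Moreover, for $\omega\in\Omega^+$,
\begin{equation}\label{eq:gap}
f_j(\omega)-f_j(\bar\omega)=-1\quad\text{unless $\omega=(r,+)$ with $r$ of color $j$.}
\end{equation}
Let $f_0=\chi_o$, $V=\max_{0\le j\le K}\max_\omega|f_j(\omega)|$, and $L=24V$.

\paragraph{Items and preferences.}
We first define sets $S_1,\dots,S_T\subseteq\Omega$. The first $L$ of them equal $\{o\}$. Then, for $j=1,\dots,K$ and $s=1,\dots,4VL$, we append the set with characteristic vector
\[
\lfloor sh_j/(4V)\rfloor-\lfloor(s-1)h_j/(4V)\rfloor,\qquad\text{where } h_j=f_j-f_{j-1}+2V\in[0,4V]^\Omega .
\]
Put $\theta=s/(4VL)$. The sum of the characteristic vectors up to this set is
\begin{equation}\label{eq:walk}
\text{constant}+L\bigl((1-\theta)f_{j-1}+\theta f_j\bigr)+\text{error},
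\end{equation}
where the error takes values in $(-1,0]$ and vanishes if $\theta=1$. Let $D=8T+1$ and $H=2D(D+3)$.

Every item has a \emph{signature}, which is a subset of $\Omega$ containing no pair $\{\omega,\bar\omega\}$. The items come in pairs of \emph{twins}, whose signatures are obtained from each other by reversing all signs. For $S\subseteq\Omega$, a \emph{step} $S$ consists of two new consecutive items with signatures $S\cap\Omega^+$ and $S\cap\Omega^-$, in this order. Agent $1$ ranks the items in five parts, from best to worst.
\begin{enumerate}
\item The steps $S_1,\dots,S_L$.
\item The \emph{locks}. For each $(\omega,\omega')$ with $\omega'\ne\bar\omega$, choose a set $S\supseteq\{\omega,\omega'\}$ that contains exactly one outcome from each opposite pair. Add $H$ consecutive pairs of twins with signatures $S$ and $\Omega\setminus S$.
\item The steps $S_{L+1},\dots,S_T$.
\item The twins of the items in parts 1, 3, and 5. For each $\ell$, the four twins coming from the steps $S_\ell$ and $\Omega\setminus S_\ell$ are consecutive.
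\item The steps $\Omega\setminus S_T,\dots,\Omega\setminus S_1$.
\end{enumerate}
Agent $2$'s ranking is obtained by replacing each item by its twin. Let $X_\omega$ be the set of items whose signatures contain $\omega$, and let $\cF=\bigcup_\omega2^{X_\omega}$. The instance has size polynomial in $K$ and $W$, and it has $8T<D$ items other than locks.

We have $X_\omega\cap X_{\bar\omega}=\emptyset$, while $|X_\omega\cap X_{\omega'}|\ge H$ whenever $\omega'\ne\bar\omega$. We identify the outcome $\omega$ with the assignment $(X_\omega,X_{\bar\omega})$. In this assignment, each agent receives the same number $c_t(\omega)$ of her $t$ best items. Write $\osc f=\max f-\min f$ for a function $f$ on $\Omega$, and let $t_0$ be the rank of the last lock.

\begin{lemma}\label{lem:walk}
The functions $c_1,\dots,c_m$ have the following properties.
\begin{itemize}
\item[(a)] $c_m$ is constant, and $\osc c_t\le D$ for all $t$.
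\item[(b)] If $t\le t_0$, then $c_t(o)\ge c_t(\omega)+1$ for all $\omega\ne o$.
\item[(c)] For each $j\in[K]$, some $c_t$ equals $Lf_j$ plus a constant.
\item[(d)] Each $c_t$ can be written, with $\alpha,\beta_0,\dots,\beta_K\ge0$, as
\begin{equation}\label{eq:form}
\text{constant}+\alpha\chi_{\Omega^+}+\sum_{j=0}^K\beta_jf_j+\xi,\qquad\osc\xi\le\frac2L\sum_{j=0}^K\beta_j .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
The function $c_t$ is the sum of the characteristic vectors of the first $t$ signatures. The signatures of a pair of locks partition $\Omega$, as do those of a quadruple in part 4, and those of the steps $S_\ell$ and $\Omega\setminus S_\ell$ together. So $c_m$ is constant, and the locks contribute at most $1$ to $\osc c_t$. This gives (a). In part 1, $c_t$ is a positive integer multiple of $f_0$. In part 2, it is $Lf_0$ plus a constant plus a $0/1$ function. This gives (b), and (c) follows from \eqref{eq:walk}.

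For (d), note that after the step $\Omega\setminus S_\ell$, we have $c_t=\text{constant}+\sum_{\ell'<\ell}\chi_{S_{\ell'}}$. Consider the ranks from the end of part 1 to the start of the last $L$ steps. At the end of each step, pair, or quadruple in this range, $c_t$ differs from $L$ times a convex combination of $f_0,\dots,f_K$ by a function of oscillation at most $1$. An incomplete step, pair, or quadruple adds a $0/1$ function. So \eqref{eq:form} holds with $\sum_j\beta_j=L$. The last $L$ steps start from $Lf_0$ plus a constant, and each adds first $\chi_{\Omega^+}-f_0$ and then $\chi_{\Omega^-}$. There, as in part 1, \eqref{eq:form} holds with $\xi=0$.
\end{proof}

\paragraph{Decoding.}
Let $p$ be a solution of this instance. Let $\lambda_{it}>0$ be the weight that Lemma~\ref{lem:weights} gives to the set of the $t$ best items of agent $i$. Her utility in outcome $\omega$ is $v_i(\omega)=\sum_t\lambda_{it}c_t(\omega)$.

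\begin{lemma}\label{lem:locks}
Every assignment in the support of $p$ is an outcome.
\end{lemma}
\begin{proof}
For each $\bA$ in the support, choose $\omega,\omega'$ with $A_1\subseteq X_\omega$ and $A_2\subseteq X_{\omega'}$. Call $|X_\omega\setminus A_1|$ and $|X_{\omega'}\setminus A_2|$ the agents' \emph{losses}. Since $\bA$ cannot be extended, $A_1\cup A_2=X_\omega\cup X_{\omega'}$, so the losses sum to $|X_\omega\cap X_{\omega'}|$. Either this sum is zero and $\bA$ is an outcome, or it is at least $H$.

Suppose that the second case occurs. All sets $X_\omega$ have the same size, so sd-envy-freeness at $U=E$ implies that the expected losses of the agents are equal. Hence each agent $i$ loses at least $H/2$ items, and so at least $H/2-D$ locks, in some assignment of the support.

Put $a_i=\sum_{t\le t_0}\lambda_{it}$ and $b_i=\sum_{t>t_0}\lambda_{it}$. Each lock is worth at least $b_i$ to agent $i$. Without affecting the other agent, she could instead receive an entire set, namely $X_{\overline{\omega'}}$ if $i=1$ and $X_{\bar\omega}$ if $i=2$. Her utilities for entire sets differ by at most $D(a_i+b_i)$, by Lemma~\ref{lem:walk}(a). Welfare maximality therefore gives $(H/2-D)b_i\le D(a_i+b_i)$, that is, $a_i\ge(D+1)b_i$.

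By Lemma~\ref{lem:walk}(a) and (b), $v_i(o)-v_i(\eta)\ge a_i-Db_i>0$ for every outcome $\eta\ne o$. Thus $o$ gives each agent her unique best feasible set, and it is the only assignment of maximum welfare. Then no losses occur, a contradiction.
\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:ppad}]
By Lemma~\ref{lem:locks}, $p$ is a distribution on $\Omega$. Lemma~\ref{lem:walk}(c) and the envy conditions of agent $1$ give
\begin{equation}\label{eq:ef}
\Ex_{\omega\sim p}\,[f_j(\omega)-f_j(\bar\omega)]\ge0\qquad(\forall j\in[K]).
\end{equation}
The welfare $v_1+v_2$ is a positive combination of all the $c_t$. By Lemma~\ref{lem:walk}(c) and (d), it has the form \eqref{eq:form} with $\beta_1,\dots,\beta_K>0$. Scale it so that $\sigma=(\beta_1,\dots,\beta_K)$ is a probability vector. Then every outcome in the support maximizes
\[
\alpha\chi_{\Omega^+}+\beta_0\chi_o+\Phi_\sigma+\xi,\qquad\text{where }\osc\xi\le2(\beta_0+1)/L .
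\]
By \eqref{eq:gap} and \eqref{eq:ef}, the support contains an outcome other than $o$. Comparing it with $o$ gives $\beta_0\le2V+2(\beta_0+1)/L$. Hence $\beta_0+1\le4V+2$, and $\osc\xi\le(8V+4)/(24V)\le1/2$.

Now compare any $\omega\ne o$ in the support with an outcome $(r,+)$ such that $\psi_r(\sigma)=\mu(\sigma)$. This gives $\Phi_\sigma(\omega)\ge\mu(\sigma)-1/2$. By Lemma~\ref{lem:colors}(a), the support lies in $\Omega^+$. By \eqref{eq:gap} and \eqref{eq:ef}, the set $R'=\{r\in R:p_{(r,+)}>0\}$ contains every color. Lemma~\ref{lem:colors}(b) thus applies. The set $J$ can be read off from $p$, and a vector $y$ satisfying \eqref{eq:nash} is then found by linear programming.
\end{proof}

\subsection{Deciding existence for three agents}
\begin{theorem}\label{thm:np}
Deciding whether an sd-efficient and sd-envy-free lottery assignment exists is NP-complete for three agents with identical partition matroid constraints. This holds even if every category has six items and capacity two.
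\end{theorem}
\begin{proof}
By (M2), $P$ has a description of polynomial size. Its sd-efficient points form a union of faces by Lemma~\ref{lem:weights}, and sd-envy-freeness is a system of linear inequalities. If a solution exists, a vertex of the intersection of such a face with this system is a certificate of polynomial size. Its sd-efficiency can be checked by linear programming. So the problem is in NP.

For hardness, take a 3SAT formula with three distinct variables per clause~\cite{GJ}, and number its clauses. We build a digraph $G$. For each variable, $G$ has two vertices $s,t$, a \emph{return arc} from $t$ to $s$, and two internally disjoint paths from $s$ to $t$, one for each literal. If a literal occurs in $q$ clauses, its path has $2q+1$ arcs, and the even-numbered arcs are labeled by these clauses in increasing order.

Obtain $G'$ from $G$ by identifying, for each clause, the ends of its three labeled arcs in pairs so that they form a directed triangle. The two digraphs have the same arcs. After the return arcs are deleted, the triangles are the only directed cycles of $G'$, because an arc between two triangles always leads to a later clause.

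We use the instances of Section~\ref{sec:lists} with $n=3$ and two categories $\ain,\aout$ for each arc $a$. Fix an order of the categories in which all in-categories precede all out-categories.
\begin{itemize}
\item Agent $1$ has one list for each vertex of $G'$. It contains $\ain$ for the entering arcs and $\aout$ for the leaving arcs, in the fixed order.
\item Agent $2$ has the lists defined in the same way from $G$.
\item Agent $3$ has the list $(\aout,\ain)$ for each arc $a$.
\end{itemize}

\paragraph{From a solution to a truth assignment.}
Let $z$ be the profile of a solution. Take a positive vector $\gamma$ that decreases strictly along the fixed order. For $i\in\{1,2\}$, summation by parts shows that $d\ge_i0$ implies $\gamma\cdot d\ge0$, with equality only if $d=0$. Lemma~\ref{lem:lists}(a) thus forces $z_1=z_2$, and we can write
\begin{equation}\label{eq:profile}
z_3=\bm1+d,\qquad z_1=z_2=\bm1-d/2,\qquad d\in[-1,1]^\Gamma .
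\end{equation}
By the same lemma, $d(\aout)\ge0$, the sum of $d$ over each list of agent $3$ is nonnegative, and its sum over each list of agent $2$ is nonpositive. Both families of lists partition $\Gamma$, so all these sums vanish. Hence $y_a=d(\aout)=-d(\ain)$ is a circulation in $G$ with values in $[0,1]$. It is constant on each literal path, and the values of two opposite literals sum to at most $1$. We can therefore make every literal of value $1$ true.

Suppose that $y_a<1$ on all three arcs of a clause triangle. Let $h=\sum_a(\chi_{\aout}-\chi_{\ain})$, summed over these arcs. Then $h\ge_30$. Also $-h\ge_10$, because at each vertex of the triangle the in-category precedes the out-category. For small $\epsilon>0$, replacing $z_3$ by $z_3+\epsilon h$ and $z_1$ by $z_1-\epsilon h$ gives a profile, contrary to Lemma~\ref{lem:lists}(b). So every clause is satisfied.

\paragraph{From a truth assignment to a solution.}
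Given a satisfying assignment, let $y_a=1$ on the return arcs and on the paths of true literals, and $y_a=0$ elsewhere. Put $d(\aout)=y_a$ and $d(\ain)=-y_a$, and define $z$ by \eqref{eq:profile}. Clearly $d\ge_30$. Since $y$ is a circulation in both digraphs, $-d$ sums to zero on each list of agents $1$ and $2$, and its positive entries precede its negative entries. Thus $\pi^z$ is sd-envy-free by Lemma~\ref{lem:lists}(a).

The arcs with $y_a=0$ form an acyclic subgraph of $G'$. Choose positive integers $\phi(v)$ on the vertices of $G'$ that decrease strictly along these arcs. To the categories in the list of $v$, assign strictly decreasing values $\gamma$ in the interval $(\phi(v),\phi(v)+1)$. Put $\gamma_1=\gamma_2=\gamma$. Each list of agent $2$ is a sublist of a list of agent $1$, so $\gamma$ decreases along the lists of both.

If $y_a=0$, let $\gamma_3$ agree with $\gamma$ on $\aout$ and $\ain$. Then $\gamma_3(\aout)>\gamma_3(\ain)$ by the choice of $\phi$. If $y_a=1$, choose $\gamma_3(\aout)>\max\gamma$ and $0<\gamma_3(\ain)<\min\gamma$. For every profile $z'$,
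\[
\sum_i\gamma_i\cdot z'_i=3\,\gamma\cdot\bm1+(\gamma_3-\gamma)\cdot z'_3 .
\]
The row $z_3$ equals $2$ where $\gamma_3>\gamma$, and $0$ where $\gamma_3<\gamma$. So $z$ maximizes this expression, and $\pi^z$ is sd-efficient by Lemma~\ref{lem:lists}(c).
\end{proof}

\end{document}
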